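\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Repeated Bases in Exponential Ramsey Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sahasrabudhe proved that a large family of patterns built from products and powers is partition regular, subject to the restriction that no variable is both a base and a height-one exponent in the same term. He left open whether this restriction is needed. We show that it cannot be dropped. More precisely, a base may reappear in the exponents with any one prescribed multiplicity, so that $\{a,b,a^b,b\cdot a^b\}$ is partition regular, but with four or more variables it may not reappear with two different positive multiplicities. For powers of two, and for pairwise coprime variables, we determine exactly which sets of multiplicities are allowed. We also show that every measurable finite colouring of the positive reals contains a monochromatic set $\{a,b,a+b,ab,a^b\}$, a pattern which can be avoided in the integers.
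\end{abstract}

\section{Introduction}

A pattern is \emph{partition regular} if every finite colouring of $\N$ contains a monochromatic copy of it. Finite linear patterns have been well understood since the work of Schur, van der Waerden and Rado (see \cite{GRS}). Patterns that mix two operations are much harder. Moreira \cite{Mor} showed that $x,x+y,xy$ is partition regular, and Alweiss \cite{Alw} proved Hindman's conjecture on finite sums and products over $\mathbb{Q}$. A recent preprint \cite{OAI} gives a proof of that conjecture over $\N$.

The study of exponentiation was begun by Sisto \cite{Sis}, who found monochromatic triples $a,b,a^b$ in every $2$-colouring. Sahasrabudhe \cite{Sah} did the same for any number of colours. He went on to prove the partition regularity of his \emph{finite exponential-product sets}, which include $a,b,ab,a^b$. Later work has treated systems of exponential equations \cite{Sah2}, ultrafilter proofs and infinite patterns \cite{DR1,DR2,GP}, and further patterns in two colours \cite{ABS}.

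An exponential-product set contains $a^b$, $a^{b^2}$ and $c\cdot a^b$, but it omits terms such as $b\cdot a^b$, in which a base is used again as an exponent. Sahasrabudhe \cite[Section 7]{Sah} raised the problem of showing that some such restriction is necessary. Colourings based on size are ill suited to this, since $b$ is far smaller than $a$ in his configurations, and so $b\cdot a^b$ is very close to $a^b$ on the relevant scales. Our first theorem shows that the restriction is nevertheless needed.

\begin{theorem}\label{thm:explicit}
Let $1\le\kappa<\kappa'$ be integers. There is a finite colouring of $\N$ for which no $a,b,c,d>1$ make the twelve numbers
\[ c^d,\ c^{d^2},\ b^c,\ b^{c^2},\qquad c\cdot b^{c^i},\ \ c^{d^2}\cdot b^{c^i},\ \ a^{bc^i},\ \ c\cdot a^{bc^i}\qquad(i=\kappa,\kappa') \]
monochromatic.
\end{theorem}

A repeated base is not in itself an obstruction. To explain this we need some notation. A \emph{weight} is an arbitrary function $W$ from finite sequences of positive reals to $\N$. For a finite non-empty set $K\subseteq\N\cup\{0\}$, let $FEP^K_W(x_1,\dots,x_m)$ be the set of all numbers
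\begin{equation}\label{eq:term}
\prod_{i\in B}x_i^{e_i},\qquad e_i=\prod_{j<i}x_j^{p_{ij}},
\end{equation}
where $\emptyset\ne B\subseteq[m]$ and the integers $p_{ij}$ satisfy
\[ p_{ij}\in K\ \text{ if } j\in B,\qquad 0\le p_{ij}\le W(x_1,\dots,x_{j-1})\ \text{ if } j\notin B. \]
Thus $K$ lists the multiplicities with which a base may reappear. Up to reversing the order of the variables, $K=\{0\}$ gives the sets of \cite{Sah}. When we call this pattern partition regular, the variables are required to be integers greater than $1$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $K\subseteq\N\cup\{0\}$ be finite and non-empty, and let $W$ be a weight.
\begin{enumerate}
\item If $|K|=1$, then $FEP^K_W(x_1,\dots,x_m)$ is partition regular for every $m$. The $x_i$ may be taken to be powers of $2$. They may instead be taken to be pairwise coprime.
\item If $K$ contains two positive integers, $m\ge4$ and $W\ge\max K$, then $FEP^K_W(x_1,\dots,x_m)$ is not partition regular.
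\end{enumerate}
\end{theorem}

Part 2 follows from Theorem~\ref{thm:explicit} with $(x_1,x_2,x_3,x_4)=(d,c,b,a)$. Part 1 is proved by reworking Sahasrabudhe's argument so that it allows fractional exponents. Taking $K=\{1\}$ shows that $a,b,a^b,b\cdot a^b$ is partition regular.

The only sets $K$ not covered by Theorem~\ref{thm:main} are those of the form $\{0,\kappa\}$. We can deal with these as well when the variables share a bounded number of primes. This includes the powers of $2$, in which the configurations of \cite{Sah} are found.

\begin{theorem}\label{thm:class}
Let $m\ge2$, $D\ge0$ and $W\ge\max(2,\max K)$. The following are equivalent.
\begin{enumerate}
\item Every finite colouring of $\N$ contains a monochromatic $FEP^K_W(x_1,\dots,x_m)$ in which the $x_i$ exceed $1$ and no two of them have more than $D$ common prime factors.
\item $|K|=1$.
\end{enumerate}
\end{theorem}

Fractional exponents have a second use. Sahasrabudhe showed, using Fermat's theorem on fourth powers, that there is a finite colouring of $\N$ in which no class contains both a triple $x,y,x+y$ and a triple $a,b,a^b$. For measurable colourings of the reals, Bergelson, Hindman and Leader \cite{BHL} found monochromatic sums and products by working near zero. We use their idea to bring all three operations together. Call $\max B$ the \emph{index} of the term \eqref{eq:term}.

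\begin{theorem}\label{thm:real}
Suppose that $(0,\infty)$ is finitely coloured, and that the classes are all Lebesgue measurable or all have the Baire property. If $|K|=1$, then for every $m$ and $W$ there are $x_1,\dots,x_m\in(0,1)$ such that all terms of $FEP^K_W(x_1,\dots,x_m)$, and all sums of such terms with distinct indices, have the same colour. In particular, there is a monochromatic set $a,b,a+b,ab,a^b$.
\end{theorem}

Our results fall short of a full classification. In particular, we do not decide the two specific patterns $a,b,ab,a^b,b\cdot a^b$ and $a,b,a^{b+1}$ asked about in \cite{Sah}. We return to them in Section~\ref{sec:open}.

Section~\ref{sec:two} describes the obstruction in its simplest form. After some preliminaries in Section~\ref{sec:prelim}, we prove Theorem~\ref{thm:explicit} in Section~\ref{sec:neg}. The proofs of Theorems~\ref{thm:main} and~\ref{thm:class} are completed in Section~\ref{sec:pos}, and Theorem~\ref{thm:real} is proved in Section~\ref{sec:real}.

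\section{The Obstruction for Powers of Two}\label{sec:two}

Our colourings are built from the following observation.

\begin{lemma}\label{lem:sep}
For $0<\alpha\le\beta$ there is a finite colouring $\chi$ of $\mathbb{C}$ such that, whenever $\chi(s)=\chi(s')$ and $\chi(t)=\chi(t')$, we have
\[ |(s'-s)-(t'-t)|\notin[\alpha,\beta]. \]
In particular $|s'-s|\notin[\alpha,\beta]$.
\end{lemma}

\begin{proof}
Tile $\mathbb{C}$ by half-open squares of side $\alpha/4$, and let $L>\alpha+\beta$ be a multiple of $\alpha/4$. Give two squares the same colour exactly when they differ by an element of $L\mathbb{Z}[i]$. Then $(s'-s)-(t'-t)$ is at distance less than $\alpha$ from $L\mathbb{Z}[i]$, so its modulus is less than $\alpha$ or greater than $\beta$.
\end{proof}

Given a complex-valued function $F$, we say that a colouring \emph{tests $F$ on $[\alpha,\beta]$} if it refines $\chi\circ F$. By taking a product colouring, we may test finitely many functions at once.

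Let $p$ be a prime, and let $\nu_p$ be the $p$-adic valuation, with $\nu_p(0)=\infty$. The base-$p$ expansion of $N\ge1$ writes $N=\ell_1+\dots+\ell_r$. Here $\ell_1<\dots<\ell_r$ have the form $dp^t$ with $1\le d<p$, and their exponents $t$ are distinct. We call the $\ell_j$ the \emph{$p$-terms} of $N$. Note that
\begin{equation}\label{eq:lead}
\ell_j\le\ell_1+\dots+\ell_j<2\ell_j .
\end{equation}
Put
\[ \lambda_p(N)=\ell_r,\qquad \Gamma_p(N)=\sum_{j<r}\frac{\nu_p(\ell_{j+1})}{\ell_j},\qquad\Gamma_p(0)=0. \]
Summing over the gaps between digits is a familiar way of building colourings; see, for example, \cite{DHLL}. What we need is the following identity. If $Y,Z\ge1$ and $Y<p^{\nu_p(Z)}$, then the $p$-terms of $Y+Z$ are those of $Y$ followed by those of $Z$, and so
\begin{equation}\label{eq:cocycle}
\Gamma_p(Y+Z)=\Gamma_p(Y)+\Gamma_p(Z)+\frac{\nu_p(Z)}{\lambda_p(Y)}.
\end{equation}

\begin{prop}\label{prop:two}
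The powers of $2$ can be finitely coloured so that no set $a,a^b,a^{b^2},ab,b\cdot a^b$, with $a,b>1$ powers of $2$, is monochromatic.
\end{prop}

\begin{proof}
Colour $2^N$ so as to test $\log(1+\nu_2(N))$ on $[\log\frac32,\log2]$ and $\Gamma_2(N)$ on $[1,2]$. Suppose that $a=2^x$ and $b=2^y$ give a monochromatic set, and put $s=\nu_2(x)$.

If $s<y$, then $(1+s+2y)/(1+s+y)\in[\frac32,2]$, so $a^b$ and $a^{b^2}$ have different colours. Hence $s\ge y$, and \eqref{eq:cocycle} gives
\[ \big(\Gamma_2(y+2^yx)-\Gamma_2(y+x)\big)-\big(\Gamma_2(2^yx)-\Gamma_2(x)\big)=\frac{y}{\lambda_2(y)}\in[1,2]. \]
This contradicts the second test.
\end{proof}

For general $a$ and $b$ one can try to sum this identity over all primes. The sum has a contribution from each prime common to $a$ and $b$, so it is unbounded and Lemma~\ref{lem:sep} no longer applies. The main work in proving Theorem~\ref{thm:explicit} is to arrange that exactly one prime contributes.

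\section{Definitions and Preliminaries}\label{sec:prelim}

The \emph{exponent vector} of $n\in\N$ is $(\nu_p(n))_p$, and $\Omega(n)$ is the sum of its entries. For $n>1$, let $l(n)$ be the greatest common divisor of the entries, so that $l(n^k)=k\,l(n)$.

Let $e(n)$ and $E(n)$ be the smallest and largest positive entries. Let $p(n)$ and $P(n)$ be the least primes at which these are respectively attained. Finally, put
\[ R(n)=\frac{\nu_{p(n)}(E(n))}{e(n)}. \]
Functions that we test are given the value $0$ wherever they would be undefined.

\begin{lemma}\label{lem:size}
There is a finite colouring of $\N$ such that, if $u,v>1$ and $v^u,v^{u^2}$ have the same colour, then $l(v)\ge u^3$.
\end{lemma}

\begin{proof}
If $l(v)<u^3$, then
\[ \frac{\log l(v^{u^2})}{\log l(v^u)}=1+\frac{\log u}{\log u+\log l(v)}\in\Big[\frac54,2\Big]. \]
So it suffices to test $\log\log l(n)$ on $[\log\frac54,\log2]$.
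\end{proof}

For the positive results we need two standard facts \cite{GRS}. Throughout, $\F$ is either $\mathbb{Q}$ or $\mathbb{R}$. The first fact is Gallai's theorem, in the form obtained from the Hales--Jewett theorem by adding up the letters of a word over the alphabet $X$.

\begin{fact}\label{fact:gallai}
For every finite $X\subseteq\F^N$ and $k\in\N$ there is a finite set $\mathcal{E}\subseteq\F^N\times\N$ such that, in every $k$-colouring of $\F^N$, the set $g+dX$ is monochromatic for some $(g,d)\in\mathcal{E}$.
\end{fact}

The second is the finite unions theorem, in the ordered form proved in \cite[Section 4]{Sah}. For non-empty sets we write $A<A'$ if $\max A<\min A'$.

\begin{fact}\label{fact:unions}
For all $k,m$ there is $n$ such that every $k$-colouring of the non-empty subsets of $[n]$ admits $A_1<\dots<A_m$ whose non-empty unions all have the same colour.
\end{fact}

\section{Proof of Theorem~\ref{thm:explicit}}\label{sec:neg}

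The proof has two cases, according to whether every prime factor of $c$ divides $b$. If some prime factor does not, then the smallest and largest exponents single out primes to work with. If they all do, there is no such choice, and we use the following lemma.

\begin{lemma}\label{lem:deep}
For every $\Delta\in\N$ there is a function $F:\N\to\mathbb{C}$ with the following property. Let $c,n>1$, and suppose that $p^{4\Omega(c)}$ divides $l(n)$ for every prime $p\mid c$. Then, with $n'=n^{c^\Delta}$,
\[ 1\le\big|\big(F(cn')-F(cn)\big)-\big(F(n')-F(n)\big)\big|\le3. \]
\end{lemma}

\begin{proof}
We regard $F$ as a function of the exponent vector $w=(w_p)_p$.

\medskip\noindent\emph{Construction of $F$.}
A \emph{gap} of $w$ is a triple $\gamma=(q,\ell,h)$ such that $q$ is a prime, $\ell$ is a $q$-term of $w_q$, the number $h\ge0$ is the sum of the larger $q$-terms of $w_q$, and
\[ Q(\gamma)=q^{2\ell}\quad\text{divides}\quad h. \]
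There are finitely many gaps. Each is determined by $(\ell,q)$, and we order them lexicographically by this pair. By \eqref{eq:lead} we have $0<w_q-h<2\ell$, so
\begin{equation}\label{eq:star}
\text{every common divisor of $w_q$ and $h$ is less than $2\ell$.}
\end{equation}

Fix a gap $\gamma=(q,\ell,h)$ and write $Q=Q(\gamma)$. Let $I(\gamma)$ be the set of primes $p$ with $p^\ell\mid h$; it contains $q$. We call $\gamma$ \emph{covered} if there is a later gap $(q',\ell',h')$ of $w$ with
\[ q'\in I(\gamma),\qquad\ell'\le Q,\qquad Q^2\mid h'. \]
For each integer $0\le s<Q/2$, put
\[ D_s(\gamma)=\min_{p\in I(\gamma)}\nu_q\Big(\Big\lfloor\frac{w_p+s}{Q}\Big\rfloor\Big). \]
The \emph{value} of $\gamma$ is the average over these $s$ of
\[ \exp\Big(2\pi i\,\frac{D_s(\gamma)}{4\Delta\ell}\Big), \]
where this expression is read as $0$ if $D_s(\gamma)=\infty$. Define $F(w)$ to be the sum of the values of the uncovered gaps of $w$.

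\medskip\noindent\emph{The gaps of a sum.}
Let $y$ be the exponent vector of $c$, let $S$ be its support, and put $Y=\Omega(c)$. Call a non-zero exponent vector $z$ \emph{deep} if $p^{4Y}$ divides every entry of $z$, for every $p\in S$. The exponent vectors of $n$ and $n'$ are deep.

Let $z$ be deep. For each $q$, the $q$-terms of $y_q+z_q$ are those of $y_q$ followed by those of $z_q$. So $y+z$ has two kinds of gap.
\begin{itemize}
\item The \emph{old} gaps come from terms of $z$. As triples, they are exactly the gaps of $z$.
\item The \emph{new} gaps come from terms of $y$. For these $q\in S$ and $\ell\le Y$, so $q^{4\ell}$ divides every entry of $z$. Hence the new gaps are exactly the triples $(q,\ell,h+z_q)$, where $(q,\ell,h)$ is a gap of $y$.
\end{itemize}
Let $(\ell^*,q^*)$ be the lexicographically largest of the pairs $(\lambda_q(y_q),q)$ with $q\in S$. Then $\gamma^*=(q^*,\ell^*,z_{q^*})$ is the last new gap. We consider in turn the old gaps, the new gaps other than $\gamma^*$, and $\gamma^*$ itself.

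\begin{claim}\label{cl:old}
The contribution of the old gaps to $F(y+z)$ differs from $F(z)$ by at most $3/256$.
\end{claim}

\noindent\emph{Proof of Claim.}
Let $\gamma=(q,\ell,h)$ be an old gap, and suppose first that $\ell\le4Y$. A prime $p\in S\cap I(\gamma)$ would give a common divisor $p^\ell\ge2\ell$ of $z_q$ and $h$, contradicting \eqref{eq:star} for $z$. So $I(\gamma)$ is disjoint from $S$. The value of $\gamma$, and whether it is covered, depend only on the triple $\gamma$ and the entries indexed by $I(\gamma)$. Both are therefore the same in $z$ and in $y+z$.

Now suppose that $\ell>4Y$. Every later gap is old, so $\gamma$ is covered in $z$ if and only if it is covered in $y+z$. For each $p$, there are at most $y_p$ values $0\le s<Q/2$ for which
\[ \lfloor(y_p+z_p+s)/Q\rfloor\ne\lfloor(z_p+s)/Q\rfloor. \]
So $D_s(\gamma)$ changes for at most $Y$ values of $s$, and the value of $\gamma$ changes by at most $4Y/Q$. The total change is at most
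\[ 4Y\sum_{q\ge2}\ \sum_{\ell>4Y}q^{-2\ell}\le\frac{4Y}{256^{Y}}\sum_{q\ge2}\frac1{q^2-1}\le\frac3{256}. \]
This proves the claim.

\begin{claim}\label{cl:new}
The gap $\gamma^*$ is uncovered. The contribution of the other new gaps to $F(y+z)$ is the same for all deep $z$.
\end{claim}

\noindent\emph{Proof of Claim.}
Let $\gamma=(q,\ell,h+z_q)$ be a new gap, and write $Q=Q(\gamma)\ge4$. Recall that $Q^2$ divides every entry of $z$. If an old gap $(q',\ell',h')$ covered $\gamma$, then \eqref{eq:star} for $z$ would give $Q^2<2\ell'\le2Q$, which is false. So only new gaps can cover $\gamma$, and in particular $\gamma^*$ is uncovered.

Since $z$ is deep,
\[ I(\gamma)\cap S=\{p\in S:p^\ell\mid h\}, \]
which does not depend on $z$. For another new gap $(q',\ell',h'+z_{q'})$, the condition $Q^2\mid h'+z_{q'}$ does not depend on $z$ either. Hence whether $\gamma$ is covered is independent of $z$.

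Suppose that $\gamma\ne\gamma^*$ is uncovered. We show that
\begin{equation}\label{eq:big}
y_p\ge Q\quad\text{for some }p\in I(\gamma)\cap S.
\end{equation}
If $h>0$, then $y_q\ge h\ge Q$ and we take $p=q$. If $h=0$, then $S\subseteq I(\gamma)$. As $Q^2\mid z_{q^*}$ and $\gamma^*$ does not cover $\gamma$, we must have $\ell^*>Q$, and we take $p=q^*$.

For $0\le s<Q/2$ and any prime $p$, we have
\[ \Big\lfloor\frac{y_p+z_p+s}Q\Big\rfloor=\frac{z_p}Q+k_p,\qquad\text{where }k_p=\Big\lfloor\frac{y_p+s}Q\Big\rfloor\le Y. \]
Here $\nu_q(z_p/Q)\ge4Y-2\ell\ge2Y$. So the left side has $q$-adic valuation $\nu_q(k_p)<Y$ if $k_p\ne0$, and valuation at least $2Y$ if $k_p=0$. The latter case includes every $p\notin S$. By \eqref{eq:big}, it follows that
\[ D_s(\gamma)=\min_{p\in I(\gamma)\cap S}\nu_q(k_p), \]
which is independent of $z$. This proves the claim.

\begin{claim}\label{cl:top}
The value $V(z)$ of $\gamma^*$ satisfies $\sqrt2\le|V(c^\Delta z)-V(z)|\le2$.
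\end{claim}

\noindent\emph{Proof of Claim.}
Write $q=q^*$, $\ell=\ell^*$ and $Q=q^{2\ell}$. By \eqref{eq:lead} and the choice of $\ell$, we have $y_p<2\ell\le Q/2$ for all $p$. So $D_s(\gamma^*)$ is independent of $s$, and equals
\[ D(z)=\min\{\nu_q(z_p):p^\ell\mid z_q\}-2\ell. \]
This is finite. Indeed, if $z_q\ne0$ then we may take $p=q$, and if $z_q=0$ then every prime is allowed and $z\ne0$.

The set $\{p:p^\ell\mid z_q\}$ contains $S$, so it is unchanged when $z$ is multiplied by $c^\Delta$. Hence $D(c^\Delta z)=D(z)+\Delta y_q$. Therefore $|V(z)|=1$ and
\[ V(c^\Delta z)=V(z)\exp\Big(2\pi i\,\frac{y_q}{4\ell}\Big). \]
The claim follows, since $y_q/(4\ell)\in[\frac14,\frac12)$.

\medskip
Finally, let $z$ be the exponent vector of $n$, so that $c^\Delta z$ is that of $n'$. By Claims~\ref{cl:old} and~\ref{cl:new}, the second difference in the statement of the lemma is within $6/256$ of $V(c^\Delta z)-V(z)$. Claim~\ref{cl:top} completes the proof.
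\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Put $\Delta=\kappa'-\kappa$. Let $F$ be given by Lemma~\ref{lem:deep}, and let $G(n)=\Gamma_{P(n)}(E(n))$. Take a finite colouring that refines the colouring of Lemma~\ref{lem:size} and tests
\[ F\text{ on }[1,3],\qquad R\text{ on }[\Delta,\Delta],\qquad G\text{ on }[\Delta/2,2\Delta]. \]
Suppose that the twelve numbers are monochromatic. By Lemma~\ref{lem:size},
\[ l(c)\ge d^3\qquad\text{and}\qquad l(b)\ge c^3. \]

\noindent\emph{Case 1: every prime factor of $c$ divides $b$.}
For each such prime $p$ we have $\nu_p(b)\ge l(b)\ge c^3\ge4\Omega(c)$. Put $n=a^{bc^\kappa}$. Since $b\mid l(n)$, Lemma~\ref{lem:deep} applies, with $n'=a^{bc^{\kappa'}}$. But $n,n',cn,cn'$ have the same colour, which contradicts the test of $F$.

\medskip\noindent\emph{Case 2: some prime factor of $c$ does not divide $b$.}
Let $x$ and $y$ be the exponent vectors of $b$ and $c$. For $i\in\{\kappa,\kappa'\}$ and $t\in\{1,d^2\}$, the number $N_{i,t}=c^t\,b^{c^i}$ is one of our twelve, and it has exponent vector $ty+c^ix$.

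As $d^2\le l(c)\le\log_2c$, every entry of $ty$ is at most $(\log_2c)^2<l(b)$. On the other hand, every entry of $c^ix$ is a multiple of $l(b)$. So the entries of $ty+c^ix$ are ordered in the same way as the pairs $(x_p,y_p)$ are ordered lexicographically. It follows that
\[ p=p(N_{i,t})\qquad\text{and}\qquad P=P(N_{i,t}) \]
do not depend on $i$ or $t$. We have $x_P>0$. By the assumption of this case, we also have $x_p=0$ and $y_p>0$.

Suppose that $y_P=0$. Then
\[ R(N_{i,1})=\frac{\nu_p(c^ix_P)}{y_p}=\frac{\nu_p(x_P)}{y_p}+i. \]
Comparing $i=\kappa$ with $i=\kappa'$ contradicts the test of $R$.

Suppose instead that $y_P>0$. Then $y_P\ge d^3\ge8$, so $ty_P\le y_P^2<2^{y_P}$. Since $i\ge1$, we have $\nu_P(c^ix_P)\ge y_P$, and \eqref{eq:cocycle} gives
\[ G(N_{i,t})=\Gamma_P(ty_P)+\Gamma_P(c^ix_P)+\frac{\nu_P(x_P)+iy_P}{\lambda_P(ty_P)}. \]
Therefore
\[ \big(G(N_{\kappa',1})-G(N_{\kappa,1})\big)-\big(G(N_{\kappa',d^2})-G(N_{\kappa,d^2})\big)=\Delta\Big(\frac{y_P}{\lambda_P(y_P)}-\frac{y_P}{\lambda_P(d^2y_P)}\Big). \]
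By \eqref{eq:lead}, the first fraction lies in $[1,2)$, and the second is positive and less than $2/d^2\le\frac12$. So the right side lies in $[\Delta/2,2\Delta]$, contradicting the test of $G$.
\end{proof}

\section{A Single Multiplicity, and a Classification}\label{sec:pos}

As in \cite{Sah}, we use Gallai's theorem to make exponents irrelevant to the colour, and then apply the finite unions theorem. We replace the limiting colourings of \cite{Sah} by a finite argument, with the order of choices borrowed from Shelah's proof of the Hales--Jewett theorem \cite{She}. In this form the argument allows rational and real exponents.

A \emph{budget} assigns to each finite sequence $v$ of positive reals a finite set $T(v)\subseteq\F$ containing $0$. Given $u=(u_1,\dots,u_n)$, call a pair $(A,t)$ \emph{admissible} if $\emptyset\ne A\subseteq[n]$ and $t=(t_{js})_{j\in A,\,s<j}$ satisfies
\[ t_{js}\in T(u_1,\dots,u_{s-1}),\qquad t_{js}=0\ \text{ whenever } s\in A. \]
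For such a pair, put
\[ \Phi(u;A,t)=\prod_{j\in A}u_j^{\,\prod_{s<j}u_s^{t_{js}}},\qquad u_A=\prod_{j\in A}u_j. \]

Let $\mathcal{U}$ be a family of finite sequences of positive elements of $\F$ that contains the empty sequence. We call $\mathcal{U}$ \emph{rich} if the following holds. For every finite set $\mathcal{V}\subseteq\mathcal{U}$ of sequences of equal length, and every finite set $Z$ of positive elements of $\F$, there is a real $r>0$ with $(v,r^z)\in\mathcal{U}$ for all $v\in\mathcal{V}$ and $z\in Z$.

\begin{lemma}\label{lem:stable}
Let $f$ be a $k$-colouring of $(0,\infty)$, let $T$ be a budget, and let $\mathcal{U}$ be rich. For every $n$ there is $u\in\mathcal{U}$ of length $n$ such that $f(\Phi(u;A,t))=f(u_A)$ for all admissible $(A,t)$.
\end{lemma}

\begin{proof}
We look for $u$ of the form
\begin{equation}\label{eq:u}
u_j=r_j^{\,d_j\mu_j},\qquad\mu_j=\prod_{s<j}r_s^{\,g_{js}}.
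\end{equation}
Write $g_s=(g_{js})_{j>s}\in\F^{n-s}$. Going upwards in $s$, we first fix $r_s$ and a finite set $\mathcal{E}_s$ of candidates for $(g_s,d_s)$. Going downwards, we then choose among the candidates.

\medskip\noindent\emph{Fixing the candidates.}
Suppose that $r_h$ and $\mathcal{E}_h$ have been fixed for $h<s$. Call an element of $\mathcal{E}_1\times\dots\times\mathcal{E}_{s-1}$ a \emph{history}. Each history determines $u_1,\dots,u_{s-1}$ and $\mu_s$. We maintain inductively that $(u_1,\dots,u_{s-1})\in\mathcal{U}$, and that all the numbers $r_h^{g_{jh}}$ lie in $\F$.

Let $X_s\subseteq\F$ be the union of the sets $\mu_sT(u_1,\dots,u_{s-1})$ over all histories. It is finite and contains $0$. A \emph{query} at level $s$ consists of a history, a non-empty set $A\subseteq[n]\setminus\{s\}$, and numbers $t_{jh}\in T(u_1,\dots,u_{h-1})$ for $j\in A$ and $h<\min(j,s)$. There are finitely many queries, say $M_s$. Let $\mathcal{E}_s$ be given by Fact~\ref{fact:gallai} for the set $X_s^{n-s}$ and $k^{M_s}$ colours.

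Now apply richness, with $\mathcal{V}$ the set of sequences $(u_1,\dots,u_{s-1})$ given by histories. For $Z$ take the numbers $d\mu_s$ and the non-zero absolute values of the entries of $g$, over all histories and all $(g,d)\in\mathcal{E}_s$. Let $r_s$ be the resulting number. This maintains the inductive hypothesis.

\medskip\noindent\emph{Choosing among the candidates.}
Suppose that $(g_h,d_h)\in\mathcal{E}_h$ has been chosen for all $h>s$. Given $g\in\F^{n-s}$ and a query at level $s$, formula \eqref{eq:u} with $g_s=g$ determines $u_j$ for every $j\ne s$. Hence it determines the colour
\begin{equation}\label{eq:answer}
f\Big(\prod_{j\in A}u_j^{\,\prod_{h<\min(j,s)}u_h^{t_{jh}}}\Big).
\end{equation}
Colour $g$ by the list of these colours over all queries. Choose $(g_s,d_s)\in\mathcal{E}_s$ so that $g_s+d_sX_s^{n-s}$ is monochromatic.

\medskip\noindent\emph{Checking the conclusion.}
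The resulting sequence $u$ lies in $\mathcal{U}$. Let $(A,t)$ be admissible, and let $\Phi_s$ be obtained from $\Phi(u;A,t)$ by setting $t_{jh}=0$ for all $h>s$. Thus $\Phi_0=u_A$ and $\Phi_n=\Phi(u;A,t)$. It suffices to show that $f(\Phi_s)=f(\Phi_{s-1})$ for each $s$.

If $s\in A$, then $\Phi_s=\Phi_{s-1}$. Otherwise, consider the query given by the actual history, $A$ and $t$. At $g=g_s$, the colour \eqref{eq:answer} is $f(\Phi_{s-1})$. To pass to $\Phi_s$, we raise each $u_j$ with $j\in A$ and $j>s$ to the power
\[ u_s^{t_{js}}=r_s^{\,d_s\mu_st_{js}}. \]
This is the same as adding $d_s\mu_st_{js}$ to $g_{js}$. So $f(\Phi_s)$ is the colour \eqref{eq:answer} at another point of $g_s+d_sX_s^{n-s}$, and the two colours agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only Part 1 remains. Let $K=\{\kappa\}$ and $\F=\mathbb{Q}$. Extend the given colouring $f$ to $(0,\infty)$ by giving all non-integers one new colour.

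A sequence $u$ of positive reals and sets of indices $A_1<A_2<\cdots$ determine numbers $x_1,x_2,\dots$ recursively by
\begin{equation}\label{eq:x}
x_j=u_{A_j}^{1/L_j},\qquad L_j=(x_1\cdots x_{j-1})^\kappa.
\end{equation}
For a sequence $v$ of length $s-1$, let $T(v)$ consist of $0$ and all those numbers
\[ (p-\kappa)/L_j,\qquad 0\le p\le W(x_1,\dots,x_{j-1}), \]
that lie in $\F$. Here $j\ge1$, and $x_1,\dots,x_{j-1}$ are obtained from $v$ and any sets $A_1<\dots<A_{j-1}$ in $[s-1]$. This defines a budget.

Fix primes $q_1,q_2,\dots$, either all equal to $2$ or all distinct. Let $\mathcal{U}$ consist of the sequences in which each $u_s$ is a positive integer power of $q_s$. This family is rich, as we see by clearing denominators. Take $n$ from Fact~\ref{fact:unions} and $u$ from Lemma~\ref{lem:stable}. Apply Fact~\ref{fact:unions} to $A\mapsto f(u_A)$ to obtain $A_1<\dots<A_m$ whose unions are all red, say. Define $x_1,\dots,x_m>1$ by \eqref{eq:x}.

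Since $p_{ij}=\kappa$ for $j\in B$, the term \eqref{eq:term} equals
\[ \prod_{i\in B}u_{A_i}^{\,e_i/L_i},\qquad\text{where}\quad\frac{e_i}{L_i}=\prod_{j<i,\ j\notin B}\ \prod_{s\in A_j}u_s^{(p_{ij}-\kappa)/L_j}. \]
Provided that $L_j\in\F$ for all $j<\max B$, this is $\Phi(u;A,t)$ for an admissible pair with $A=\bigcup_{i\in B}A_i$, and so it is red.

In particular, if $x_1,\dots,x_{i-1}$ are integers, then $x_i$ is red and hence is an integer. By induction all the $x_i$ are integers, and so every term is red. Finally, $x_i$ has the same prime factors as $u_{A_i}$, which gives the last two assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
If $|K|=1$, use the pairwise coprime form of Theorem~\ref{thm:main}. For the converse, let $\kappa<\kappa'$ lie in $K$ and put $\Delta=\kappa'-\kappa$. We may assume that $D\ge1$. Define
\[ H(n)=\sum_{p\mid n}\log\big(1+\nu_p(\nu_p(n))\big),\qquad\Gamma(n)=\sum_{p\mid n}\Gamma_p(\nu_p(n)). \]
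Take a finite colouring that refines the colouring of Lemma~\ref{lem:size} and tests
\[ R\text{ on }[\Delta,\Delta],\qquad H\text{ on }[\log\tfrac32,D\log2],\qquad\Gamma\text{ on }[\Delta,2D\Delta]. \]
Suppose that there is a monochromatic configuration of the stated kind, and put $b=x_1$ and $a=x_2$. Then $a^b$, $a^{b^2}$ and the numbers $a^{b^i}$ and $b\cdot a^{b^i}$, for $i=\kappa,\kappa'$, all have the same colour. In particular $l(a)\ge b^3$. Let $S$ be the set of primes dividing both $a$ and $b$.

Suppose first that $S$ is empty. Every positive exponent of $a$ exceeds every exponent of $b$, so with $p=p(b)$ we have
\[ R\big(b\cdot a^{b^i}\big)=\frac{\nu_p(E(a))}{\nu_p(b)}+i. \]
This contradicts the test of $R$.

So $1\le|S|\le D$. For $p\in S$, put $y_p=\nu_p(b)$ and $s_p=\nu_p(\nu_p(a))$. We have
\[ H(a^{b^2})-H(a^b)=\sum_{p\in S}\log\frac{1+s_p+2y_p}{1+s_p+y_p}. \]
Each summand lies in $(0,\log2)$, and is at least $\log\frac32$ if $s_p<y_p$. The test of $H$ therefore forces $s_p\ge y_p$ for all $p\in S$. Now \eqref{eq:cocycle} gives
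\[ \Gamma\big(b\cdot a^{b^i}\big)-\Gamma\big(a^{b^i}\big)=\Gamma(b)+\sum_{p\in S}\frac{s_p+iy_p}{\lambda_p(y_p)}. \]
The values of the right side at $i=\kappa'$ and $i=\kappa$ differ by a number in $[\Delta,2D\Delta]$. This contradicts the test of $\Gamma$.
\end{proof}

\section{Consistency of Sums and Powers over the Reals}\label{sec:real}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
In the measurable case, call a point \emph{regular} if it is a Lebesgue density point of its colour class. In the Baire case, call it regular if its colour class is comeagre in some neighbourhood of it. The points that are not regular form a null set or a meagre set, respectively.

Take $\F=\mathbb{R}$, and define the budget $T$ as in the proof of Theorem~\ref{thm:main}. Let $\mathcal{U}$ consist of the sequences $u$ in $(0,1)$ with the following property. Whenever $(A^1,t^1),\dots,(A^j,t^j)$ are admissible and $\max A^1<\dots<\max A^j$, the sum
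\[ \Phi(u;A^1,t^1)+\dots+\Phi(u;A^j,t^j) \]
is regular and has the same colour as its first summand.

We claim that $\mathcal{U}$ is rich. Suppose that we append $r^z$ to $v\in\mathcal{U}$. A number $\Phi(u;A,t)$ involving the new entry has the form $Cr^\theta$, where $C,\theta>0$ range over a finite set determined by $v$ and $z$. So we need an $r\in(0,1)$ satisfying finitely many conditions of two kinds:
\begin{enumerate}
\item $Cr^\theta$ is regular;
\item $\sigma+Cr^\theta$ is regular and has the colour of $\sigma$, where $\sigma$ is a given regular point.
\end{enumerate}

In the Baire case, each condition holds for a comeagre set of $r$ in some interval $(0,\delta)$.

In the measurable case, choose $r$ uniformly from $[\delta,2\delta]$. The regularity requirements hold almost surely. The variable $Cr^\theta$ takes values in $(0,\eta]$, where $\eta=C(2\delta)^\theta$, and has probability density $O_\theta(1/\eta)$. Since $\sigma$ is a density point of its class, $\sigma+Cr^\theta$ has the colour of $\sigma$ with probability tending to $1$ as $\delta\to0$. In both cases a suitable $r$ exists, which proves the claim.

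Now choose $u\in\mathcal{U}$, the sets $A_1<\dots<A_m$ and the numbers $x_i\in(0,1)$ as in the proof of Theorem~\ref{thm:main}. The condition $L_j\in\F$ is now automatic. So every term of index $i$ is red, and has the form $\Phi(u;A,t)$ with $\max A=\max A_i$. Since $u\in\mathcal{U}$, every sum of terms with distinct indices is red too.
\end{proof}

\section{Open Problems}\label{sec:open}

The hypothesis $\kappa\ge1$ in Theorem~\ref{thm:explicit} was used only once, in the last part of Case 2. Removing it would answer the following question.

\begin{question}
Let $m\ge4$. Is it true that $FEP^K_W(x_1,\dots,x_m)$ is partition regular for every $W$ only if $|K|=1$?
\end{question}

Sahasrabudhe conjectured that $a,b,ab,a^b,b\cdot a^b$ is not partition regular. By Theorem~\ref{thm:main}, the pattern is partition regular if either $ab$ or $b\cdot a^b$ is deleted. By Proposition~\ref{prop:two}, it fails for powers of $2$ once $a^{b^2}$ is added. The extra term is what forces the exponent of $a$ to be highly divisible, and we do not know what happens without it.

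\begin{question}
Is $x,\ y,\ x+y,\ 2^yx,\ 2^yx+y$ partition regular?
\end{question}

Sahasrabudhe also asked about $a,b,a(b+1)$ and $a,b,a^{b+1}$. Goswami \cite{Gos} proved that the first pattern is partition regular; see also \cite{DLMRV}. A positive answer for the second would have a consequence in number theory.

\begin{prop}
If $a,b,a^{b+1}$ is partition regular with $a,b>1$, then for every $k_0$ the set $\{c^k+1:c\ge2,\ k\ge k_0\}$ is multiplicatively dependent.
\end{prop}

\begin{proof}
Suppose that the set is independent. Then there is a homomorphism $\psi:(\mathbb{Q}_{>0},\cdot)\to(\mathbb{Q},+)$ equal to $1$ on all of it. Give each $n\le k_0$ its own colour. Colour each larger $n$ by the parity of $\lfloor\psi(l(n))\rfloor$ and by whether $l(n)\ge k_0$.

In a monochromatic triple we must have $b>k_0$. So $l(a^{b+1})\ge k_0$, and hence $l(b)\ge k_0$. Then $\psi(b+1)=1$, so $\psi(l(a^{b+1}))=\psi(l(a))+1$, a contradiction.
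\end{proof}

We do not know whether such multiplicative relations exist when $k_0$ is large.

\end{document}
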